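\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Ass}[Def]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Eg}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sign}{\operatorname{sign}}
\allowdisplaybreaks

\title[L\'evy-driven SDEs with law-dependent noise]{Sharp well-posedness and particle approximation of one-dimensional L\'evy-driven SDEs with law-dependent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{McKean-Vlasov SDEs; stable processes; degenerate H\"older coefficients; strong uniqueness; propagation of chaos.}

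\begin{document}

\begin{abstract}
We study one-dimensional McKean-Vlasov equations driven by a Brownian motion and a spectrally positive stable process. The diffusion and jump coefficients may vanish, are only H\"older continuous in space, and both depend on the law. We find the exact power scale of dependence on the law for which strong well-posedness holds. There are two thresholds, one for each noise, and each involves the spatial regularity of both coefficients. Well-posedness holds up to and including the thresholds, and fails in general beyond either of them. We also prove propagation of chaos. Outside a critical case, its rate is that of independent sampling up to an arbitrarily small loss in the exponent. The results cover the $\alpha$-CIR model with mean-field volatility and mean-field jump intensity.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the one-dimensional non-linear stochastic differential equation (SDE)
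\begin{align}
X_t&=\xi+\int_0^t b(s,X_s,[X_s])\,ds+\int_0^t\sigma(s,X_s,[X_s])\,dW_s+\int_0^t h(s,X_{s-},[X_s])\,dZ_s,\label{mkv}\\
Z_t&=\int_0^t\int_0^\infty z\,\widetilde N(ds,dz),\nonumber
\end{align}
on a finite interval $[0,T]$. Here $W$ is a Brownian motion, $\widetilde N$ is a compensated Poisson measure with intensity $ds\,\nu(dz)$, where $\nu(dz)=z^{-1-\alpha}dz$ and $\alpha\in(1,2)$, and $\xi$, $W$, $\widetilde N$ are independent. We write $[X_s]$ for the law of $X_s$ and $M_1(\mu)=\int|x|\,\mu(dx)$. The space $\mathcal P_1(\R)$ of laws with finite first moment carries the Wasserstein distance $W_1$. Solutions are required to satisfy $\sup_t\E|X_t|<\infty$.

For Lipschitz coefficients, such equations are treated by Sznitman \cite{Sz}, by Jourdain, M\'el\'eard and Woyczynski \cite{JMW} and, without second moments, by Cavallazzi \cite{Cav}. H\"older coefficients are allowed when the noise is non-degenerate, see Chaudru de Raynal and Frikha \cite{CF} and Frikha, Konakov and Menozzi \cite{FKM}. Branching processes and the $\alpha$-CIR model of Jiao, Ma and Scotti \cite{JMS} belong to neither class, since their coefficients vanish and fail to be Lipschitz at the same point. Without dependence on the law, they are covered by the method of Yamada and Watanabe \cite{YW}, as extended to jumps by Fu and Li \cite{FuLi} and Li and Mytnik \cite{LM}. Frikha and Li \cite{FL} used this method to prove well-posedness and propagation of chaos when the law enters the drift only. For related results in the Brownian case, see Bao and Huang \cite{BH} and Huang and Wang \cite{HW}.

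There is a real obstruction to letting the noise depend on the law. If $\sigma$ is $\gamma$-H\"older, the Yamada-Watanabe coupling turns an error $\eps$ in $\sigma$ into an error $\eps^{2-1/\gamma}$ in the solution, and into $1/\log(1/\eps)$ if $\gamma=1/2$. No Gronwall argument is then available. In fact, Bergerhausen, Nikolaev and Pr\"omel \cite{BNP} recently showed that $dX_t=(|X_t|^\gamma+\E|X_t|)\,dW_t$, $X_0=0$, has several solutions for every $\gamma\in(1/2,1)$. The question is therefore which dependence on the law a degenerate H\"older noise can bear.

Our aim is to answer this question for both noises. Let $\sigma$ be $\gamma$-H\"older in space, and let $h$ be non-decreasing and $\eta$-H\"older in space, with $\gamma\geq1/2$ and $\eta\geq1-1/\alpha$. Put
\begin{equation}\label{zeta}
\zeta:=\min\{2\gamma-1,\;1-\alpha(1-\eta)\}\in[0,1].
\end{equation}
We measure the dependence on the law by two exponents $\kappa_\sigma,\kappa_h\in[0,1]$. For bounded coefficients, the hypothesis is that the signed powers $\sigma^{\kappa_\sigma}$ and $h^{\kappa_h}$ are $W_1$-Lipschitz, the power $0$ being read as a logarithm. This differs from Lipschitz continuity only near the zeros of the coefficients. The decisive condition is
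\begin{equation}\label{threshold}
\kappa_\sigma\leq\frac{2\zeta}{1+\zeta}\qquad\text{and}\qquad\kappa_h\leq\frac{\alpha\zeta}{\alpha-1+\zeta}.
\end{equation}
Under \eqref{threshold}, equation \eqref{mkv} is strongly well-posed (Theorem \ref{thm:wp}). At the endpoint $\zeta=0$ we take $\sigma$ and $h$ time-homogeneous. If either inequality fails, uniqueness in law fails in general (Theorem \ref{thm:sharp}). Under \eqref{threshold}, the empirical measure of the $N$-particle system also converges at a polynomial rate, uniformly on $[0,T]$ (Theorem \ref{thm:poc}). Unless $\zeta>0$ and a threshold is attained, this rate is $N^{-(1-1/\beta)+\delta}$ for every $\delta>0$, where $\beta$ is the order of the available moments. Up to $\delta$, it is the rate found in \cite{FL} for interaction through the drift alone. The case $h\equiv0$ is included throughout. Our setting does not contain that of \cite{FL}, which allows general L\'evy measures, linear growth, and one-sided Lipschitz conditions on $b$ and $-h$.

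The proofs compare laws rather than paths. The coupling tells us that the solution of the backward Kolmogorov equation is Lipschitz. Its higher derivatives may be unbounded. We show that its Littlewood-Paley blocks, weighted by the local intensity of the noise, can nevertheless be integrated along any process whose coefficients are close to the given ones. This yields a stability estimate which is linear in $\eps$, up to one logarithm at the thresholds. It holds for arbitrary predictable perturbations, so it applies to each particle of the interacting system.

Block-by-block estimates integrated in time are classical for non-degenerate parabolic equations, see \cite{BCD}, and Littlewood-Paley theory was applied to non-degenerate stable-driven SDEs in \cite{CZZ}. Our counterexamples follow the fixed point scheme of \cite{BNP}, whose spreading estimate already contains the exponent $2-1/\gamma$. The particle estimate borrows the idea of independence under a sublinear expectation \cite{Peng}, and a multiscale decomposition in the spirit of \cite{FG}.

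Section \ref{sec:main} contains the assumptions, the theorems and their proofs. Section \ref{sec:ex} gives examples. The moment bounds and the Yamada-Watanabe estimates that we need are proved in Section \ref{sec:app}.

\section{Assumptions and main results}\label{sec:main}

\begin{Ass}\label{A1}
The functions $b,\sigma,h:[0,T]\times\R\times\mathcal P_1(\R)\to\R$ are continuous. There are $K\geq1$, $\gamma\in[1/2,1]$, $\eta\in[1-1/\alpha,1]$ and $\kappa_\sigma,\kappa_h\in[0,1]$ such that the following hold for all values of the arguments.
\begin{itemize}
\item[(i)] $(|b|+\sigma^2+|h|^\alpha)(t,x,\mu)\leq K(1+|x|+M_1(\mu))$.
\item[(ii)] $|b(t,x,\mu)-b(t,y,\mu')|\leq K|x-y|+K(1+|x|)W_1(\mu,\mu')$.
\item[(iii)] The map $x\mapsto h(t,x,\mu)$ is non-decreasing and, for $|x-y|\leq1$,
\[|\sigma(t,x,\mu)-\sigma(t,y,\mu)|\leq K|x-y|^\gamma,\qquad|h(t,x,\mu)-h(t,y,\mu)|\leq K|x-y|^\eta.\]
\item[(iv)] For $g\in\{\sigma,h\}$ and $G=|g(t,x,\mu)|\vee|g(t,x,\mu')|$,
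\[|g(t,x,\mu)-g(t,x,\mu')|\leq K\,(G^{1-\kappa_g}+G)\,W_1(\mu,\mu').\]
\end{itemize}
\end{Ass}

If $\zeta=1$, the coefficients are Lipschitz in space and \eqref{threshold} is void. We leave this case aside.

\begin{Ass}\label{A2}
We have $\zeta<1$ and \eqref{threshold} holds. If $\zeta=0$, then $\sigma$ and $h$ do not depend on $t$.
\end{Ass}

To treat the diffusion, the upward jumps and the downward jumps together, we set
\[(g_1,g_2,g_3)=(|\sigma|,h^+,h^-),\quad(q_1,q_2,q_3)=(2,\alpha,\alpha),\quad(\kappa_1,\kappa_2,\kappa_3)=(\kappa_\sigma,\kappa_h,\kappa_h),\]
and $c_j=g_j^{q_j}$, $\eta_j=1-(1-\zeta)/q_j$. Then $q_j\eta_j=q_j-1+\zeta$. Moreover $\eta_1\leq\gamma$ and $\eta_2\leq\eta$, with equality in at least one case. Condition \eqref{threshold} reads
\[\zeta':=\max_j\eta_j\kappa_j\leq\zeta.\]
The case $\zeta'=\zeta>0$ is called \emph{critical}. We put $\Gamma(\eps)=\log(1/\eps)$ in the critical case and $\Gamma(\eps)=1$ otherwise.

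\subsection{Stability of the marginal laws}
Assumptions \ref{A1} and \ref{A2} are in force in this subsection. A triple $(b,\sigma,h)$ of predictable random functions of $(t,x)$ is \emph{admissible} if it satisfies (i)--(iii), without the measure argument, for some deterministic constant $K$. The corresponding SDE has a unique solution by Lemma \ref{lem:YW}. A \emph{reference triple} is a deterministic and continuous admissible triple which, if $\zeta=0$, also satisfies
\begin{equation}\label{comp}
g_j(t,x)\leq Kg_j(t',x)\quad\text{for all }j,t,t',x.
\end{equation}
Its generator is $\LL=b\,\partial_x+\sum_jc_j\Lambda_j$, where $\Lambda_1=\frac12\partial_x^2$ and
\[\Lambda_{2,3}f(x)=\int_0^\infty\{f(x\pm z)-f(x)\mp zf'(x)\}\,\nu(dz).\]

For $\eps\in(0,1/4]$ and $g\in\{\sigma,h\}$, let
\[\Delta^g_\eps(v)=\eps\big[(|v|+(2\eps)^{1/\kappa_g})^{1-\kappa_g}+|v|\big],\qquad\text{with }(2\eps)^{1/0}=0.\]
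This function is non-decreasing in $\eps$ and $1$-Lipschitz in $v$.

\begin{Def}
Let $\eps:[0,T]\to(0,1/4]$ be continuous. An $\eps$-perturbation of a reference triple is a solution $Y$, on any filtered probability space, of the SDE with coefficients
\[b(t,x)+k^b_t\,\eps(t)(1+|x|),\qquad\sigma(t,x)+k^\sigma_t\Delta^\sigma_{\eps(t)}(\sigma(t,x)),\qquad h(t,x)+k^h_t\Delta^h_{\eps(t)}(h(t,x)),\]
where the control $k=(k^b,k^\sigma,k^h)$ is predictable with values in $[-1,1]^3$.
\end{Def}

These coefficients are admissible, because $v\mapsto v+k\Delta^g_\eps(v)$ is non-decreasing and $2$-Lipschitz for $|k|\leq1$.

\begin{Lem}\label{lem:freeze}
Let $(m_t)$ be a continuous flow in $\mathcal P_1(\R)$ with $M_1(m_t)\leq R$. The coefficients $(b,\sigma,h)(t,x,m_t)$ form a reference triple, with a constant depending only on $K$ and $R$. If $(m'_t)$ is predictable and $W_1(m_t,m'_t)\leq\eps(t)/(8K)$, then the solution of the SDE with coefficients $(b,\sigma,h)(t,x,m'_t)$ is an $\eps$-perturbation of this triple.
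\end{Lem}

\begin{proof}
For the first claim, only \eqref{comp} needs a proof. If $\zeta=0$, then $\kappa_\sigma=\kappa_h=0$. By (iv), a change of the measure by at most $1/(4K)$ preserves the sign of $g$ and changes $|g|$ by a factor at most $2$. We apply this repeatedly along the segment from $m_t$ to $m_{t'}$.

For the second claim, let $v=|g(t,x,m_t)|$ and $d=|g(t,x,m'_t)-g(t,x,m_t)|$. If $d\leq v$, then (iv) gives $d\leq\frac\eps4(v^{1-\kappa_g}+v)$. If $d>v$, it gives $d\leq\frac\eps4(d^{1-\kappa_g}+d)$, hence $\kappa_g>0$ and $d\leq\eps^{1/\kappa_g}$. In both cases $d\leq\Delta^g_\eps(v)$. The drift is handled by (ii). We take as controls the corresponding ratios along the path, with $0/0=0$.
\end{proof}

The next proposition is the core of the paper. In it and in Lemma \ref{lem:global}, $X$ is the solution for a reference triple, $Y$ is a perturbation with $[Y_0]=[X_0]$, and constants depend only on the constant of the triple, the exponents, $T$ and a bound for $\E|X_0|$.

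\begin{Prop}\label{prop:stab}
There are $C,\iota>0$ such that, for every constant $\eps\in(0,1/4]$, every $\eps$-perturbation $Y$ and every $t\leq1\wedge T$,
\[W_1([Y_t],[X_t])\leq C\eps\,\big(t^\iota+\eps^\iota+t\,\Gamma(\eps)\big).\]
\end{Prop}

\begin{proof}
\emph{Step 1: Reductions.} By Lemmas \ref{lem:mom} and \ref{lem:YW}(ii), setting $k^b=0$ moves $[Y_t]$ by at most $C\eps t$. So we assume $k^b=0$. Multiplying $dW$ and $k^\sigma$ by the sign of $\sigma$ along the path, with $\sign(0)=1$, we may assume $\sigma\geq0$.

Next, evaluate the coefficients at the projection of $x$ onto $[-n,n]$, add $1/n$ to $\sigma$, and keep the controls. This gives reference triples with a common constant. By Lemma \ref{lem:YW}(iii) and the lower semicontinuity of $W_1$, it suffices to treat bounded coefficients with $\inf\sigma>0$, provided that our constants do not depend on these two bounds.

Fix $f\in C_b^\infty(\R)$ with $|f'|\leq1$. The coefficients of $\LL$ are $\eta_2$-H\"older in space, and $\zeta<\eta_2<1$. We use the following form of Schauder theory \cite{KP}. A uniformly parabolic Cauchy problem whose coefficients and source lie in $L^\infty(C_b^{\eta_2})$, with datum in $C_b^{2+\eta_2}$, has a unique solution in $L^\infty(C_b^{2+\eta_2})$, and this solution depends boundedly on the datum and the source. The operators $\Lambda_2,\Lambda_3$ have order $\alpha<2$, so they can be added by interpolation and a fixed point argument on short intervals. Hence
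\[\partial_su+\LL u=0\ \text{ on }[0,t]\times\R,\qquad u(t,\cdot)=f,\]
has a solution in $L^\infty(C_b^{2+\eta_2})$. This regularity is only used qualitatively. By It\^o's formula $u(s,x)=\E f(X^{s,x}_t)$, so Lemma \ref{lem:YW}(ii) gives $|\partial_xu|\leq C$. We have to bound $\E u(t,Y_t)-\E u(0,Y_0)$.

Let $\tilde g_j$, $\tilde c_j$ and $\tilde\LL$ be the random amplitudes, intensities and generator of $Y$. We have
\begin{equation}\label{amp}
|\tilde g_j-g_j|\leq\eps\big[(g_j+(2\eps)^{1/\kappa_j})^{1-\kappa_j}+g_j\big].
\end{equation}
Indeed, if $h<0$ for instance, then $\tilde g_2\leq(h+\Delta^h_\eps(h))^+\leq\Delta^h_\eps(0)$.

\smallskip
\emph{Step 2: A differential inequality for each scale.} The scales $\ell,\ell',L$ range over $\{2,1,\frac12,\frac14,\dots\}$. For a kernel $k$ we write $k_\ell=\ell^{-1}k(\cdot/\ell)$. Let $\phi$ be a real even Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi=\phi-\phi_2$ and
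\[\Pi_2u=\phi_2*u,\qquad\Pi_\ell u=\psi_\ell*u\quad(\ell\leq1),\qquad\text{so that}\quad\phi_\ell*u=\sum_{\ell'\geq\ell}\Pi_{\ell'}u.\]
Let $\langle y\rangle=(1+y^2)^{1/2}$, $w=\langle\cdot\rangle^{-4}$ and $\bar w=\langle\cdot\rangle^{-2}$. Note that $w_\ell*w_L\leq Cw_{\ell\vee L}$. Define the local norms
\[\|v\|_{\ell,x}^2=\frac1\ell\int w\Big(\frac{y-x}{D\ell}\Big)^2v(y)^2\,dy.\]
The large constant $D$ is fixed by \eqref{coerc} and \eqref{window} below. The constants $c_0$ and $C_0$ do not depend on $D$, while the others may. For a Schwartz kernel $k$, the Cauchy-Schwarz and Minkowski inequalities give
\begin{equation}\label{ker}
|k_\ell*v(x)|\leq C\|v\|_{\ell,x},\qquad\|k_\ell*v\|_{\ell,x}\leq C\,w_\ell*|v|(x).
\end{equation}

We introduce the size of a block, its damping rate, and their product:
\[U_\ell(s,x)=\|\Pi_\ell u(s,\cdot)\|_{\ell,x}\ \ (\ell\leq1),\quad U_2=1,\qquad r_\ell=\sum_jc_j\ell^{-q_j},\qquad P_\ell=r_\ell U_\ell.\]
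For $\ell\leq1$, the spectrum of $\Pi_\ell u$ lies in $\{1/2\leq\ell|p|\leq2\}$. So $\Pi_\ell u$ and $\ell^{q_j}\Lambda_j\Pi_\ell u$ are both of the form $k_\ell*\Pi_\ell u$. From \eqref{ker} and $|\partial_xu|\leq C$ we get
\begin{equation}\label{basic}
U_\ell\leq C\ell,\qquad|\Lambda_j\Pi_\ell u|\leq C\ell^{-q_j}U_\ell,\qquad U_\ell\leq C\,w_\ell*U_\ell.
\end{equation}
These bounds also hold for $\ell=2$, since the first two derivatives of $\Pi_2u$ are bounded by $C$.

We omit the time variable when no confusion can arise. By (iii), $|g_j(x)-g_j(y)|\leq C\ell^{\eta_j}\langle(x-y)/\ell\rangle$. Young's inequality then gives, for all $\vartheta\in(0,1]$,
\begin{equation}\label{young}
|c_j(x)-c_j(y)|\leq\vartheta\,c_j(y)+C_0\,\vartheta^{1-q_j}\ell^{q_j-1+\zeta}\langle(x-y)/\ell\rangle^2.
\end{equation}
Taking $\vartheta=1$ and using \eqref{basic}, we obtain
\begin{equation}\label{smooth}
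P_\ell\leq C(w_\ell*P_\ell+\ell^\zeta),\qquad w_L*P_\ell\leq C(w_{L\vee\ell}*P_\ell+\ell^\zeta).
\end{equation}

Next we show that each $\Lambda_j$ is coercive on a block in the local norm. Its symbol $\lambda_j$ is smooth away from $0$ and homogeneous of degree $q_j$, with negative real part. Let $\chi\in C_c^\infty(\R\setminus\{0\})$ be even, with values in $[0,1]$, and equal to $1$ on $\{1/2\leq|p|\leq2\}$. Let $k$ be the kernel of the multiplier $\chi(\lambda_j+1)$. The operator $v\mapsto k*v-v$ has symbol $\chi\lambda_j-(1-\chi)$, whose real part is at most $-2c_0<0$. For $v=\Pi_\ell u$ with $\ell\leq1$, we have $\ell^{q_j}\Lambda_jv=k_\ell*v-v$. The weight $\varpi=w((\cdot-x)/(D\ell))$ satisfies
\[|\varpi(y)-\varpi(y')|\leq C_0D^{-1}\langle(y-y')/\ell\rangle^5\varpi(y'),\]
so that $\|\varpi\,(k_\ell*v)-k_\ell*(\varpi v)\|_{L^2}\leq C_0D^{-1}\|\varpi v\|_{L^2}$. By Plancherel's theorem, for $D$ large,
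\begin{equation}\label{coerc}
-\ell^{q_j}\int\varpi^2\,v\,\Lambda_jv\,dy\geq(2c_0-C_0/D)\|\varpi v\|_{L^2}^2\geq c_0\|\varpi v\|_{L^2}^2.
\end{equation}

Let $\LL^x$ be the operator $\LL$ with its coefficients frozen at $x$. To estimate the error made by freezing, fix the exponents
\[a_1=\tfrac{1+2\zeta}3,\qquad a_2=\tfrac{2+\zeta}3,\qquad a_3=(1-a_2)(\alpha-1),\qquad\text{so that }\zeta<a_1<a_2<1.\]
Let $H\geq8$ be a parameter. Only the constants written $C_H$ depend on it. Put $\theta_{\ell\ell'}=1$ if $\ell'\leq\ell/H$, and $\theta_{\ell\ell'}=H^{-2}(\ell/\ell')^{a_2}$ otherwise. In the expansion
\[(\LL^x-\LL)u=(b(x)-b)\,\partial_xu+\sum_{j,\ell'}(c_j(x)-c_j)\,\Lambda_j\Pi_{\ell'}u,\]
the terms $c_j(x)\Lambda_j\Pi_{\ell'}u$ with $\ell'\leq\ell/H$ vanish after convolution with $\phi_\ell$ or $\psi_\ell$. For these $\ell'$ we use $|c_j\Lambda_j\Pi_{\ell'}u|\leq CP_{\ell'}$. For the other $\ell'$ we use \eqref{young} with $\vartheta=\theta_{\ell\ell'}$. By \eqref{ker} and \eqref{basic}, both $\|\psi_\ell*(\LL^x-\LL)u\|_{\ell,x}$ and $|\phi_\ell*(\LL^x-\LL)u|(x)$ are at most $C\EE_\ell(x)$, where
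\begin{equation}\label{err}
\EE_\ell=\sum_{\ell'}\theta_{\ell\ell'}\,w_\ell*P_{\ell'}+C_H\,\ell^\zeta\sum_{\ell'>\ell/H}\Big(\frac\ell{\ell'}\Big)^{a_3}\bar w_\ell*\frac{U_{\ell'}}{\ell'}+\ell.
\end{equation}
By \eqref{basic}, the last two terms are at most $C_H\ell^\zeta$.

Now $\partial_s\Pi_\ell u=-\LL^x\Pi_\ell u+\psi_\ell*(\LL^x-\LL)u$, and the same identity holds with $\phi_\ell$. When we compute $(\partial_s+b(x)\partial_x)U_\ell^2$, the first order term of $\LL^x$ cancels with the motion of the weight. With \eqref{coerc}, this gives for $\ell\leq1$
\begin{align}
(\partial_s+b\,\partial_x)U_\ell&\geq c_0P_\ell-C\EE_\ell,\label{key}\\
|(\partial_s+\LL)(\phi_\ell*u)|&\leq C\EE_\ell.\label{low}
\end{align}
Here $U_\ell$ is Lipschitz and \eqref{key} holds for almost every $s$. The division by $U_\ell$ is harmless, since the derivatives of $U_\ell$ vanish almost everywhere on its zero set.

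\smallskip
\emph{Step 3: The case $\zeta>0$.} Let $\ell_0$ be the smallest scale with $\ell_0^\zeta\geq2\eps$. By \eqref{threshold}, $(2\eps)^{1/\kappa_j}\leq\ell_0^{\eta_j}$. For $\ell\geq\ell_0$, \eqref{amp} thus gives $|\tilde g_j-g_j|\leq C_0\eps\ell^{-\zeta'}(g_j+\ell^{\eta_j})$. Since $\eps\ell^{-\zeta'}\leq1$, it follows that
\begin{equation}\label{pert}
|\tilde c_j-c_j|\leq C_0\,\eps\,\ell^{-\zeta'}(c_j+\ell^{q_j-1+\zeta}),\qquad\ell\geq\ell_0.
\end{equation}
We claim that
\begin{equation}\label{claim}
I_\ell:=\max_{L\geq\ell\vee\ell_0}\E\int_0^t(w_L*P_\ell)(s,Y_s)\,ds\leq C\,i_\ell,\qquad\text{where }i_\ell:=\ell^{a_1}+t\ell^\zeta.
\end{equation}
The growth condition and Lemma \ref{lem:mom} give the crude bound $I_\ell\leq Ct/\ell$, which settles the case $\ell=2$.

Let $\ell\leq1$, $L\geq\ell\vee\ell_0$ and $V=w_{DL}*U_\ell$. Then $0\leq V\leq C\ell$, and $|\partial_x^nV|\leq C_0(DL)^{-n}V$ for $n=1,2$. We use Taylor's formula for jumps smaller than $DL$, and $V\geq0$ for the larger ones. This gives $\Lambda_jV\geq-C_0(DL)^{-q_j}V$. By \eqref{pert} and \eqref{young} at the scale $L$,
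\[\tilde c_j(x)\leq C_0\big(c_j(y)+L^{q_j-1+\zeta}\langle(x-y)/L\rangle^2\big).\]
As $L\geq\ell$, we obtain for $D$ large
\begin{equation}\label{window}
\sum_j\tilde c_j\Lambda_jV\geq-\frac{C_0}D\,w_{DL}*P_\ell-CL^{\zeta-1}\ell\geq-\frac{c_0}2\,w_{DL}*P_\ell-C\ell^\zeta.
\end{equation}
Since $b$ is Lipschitz, an integration by parts gives
\[\Big|\int w_{DL}(x-y)\,(b(x)-b(y))\,\partial_yU_\ell(y)\,dy\Big|\leq C\ell.\]
Convolving \eqref{key} with $w_{DL}$, we therefore find
\[(\partial_s+\tilde\LL)V\geq\frac{c_0}2\,w_{DL}*P_\ell-C\,w_{DL}*\EE_\ell-C\ell^\zeta.\]
We apply It\^o's formula to $V(s,Y_s)$. Since $w_{DL}$ is comparable to $w_L$, \eqref{smooth} yields
\[I_\ell\leq C\sum_{\ell'}\theta_{\ell\ell'}(I_{\ell'}+t\ell'^{\,\zeta})+C_H\,i_\ell.\]
From $0<\zeta<a_1<a_2<1$ we get $\sum_{\ell'}\theta_{\ell\ell'}i_{\ell'}\leq C(H^{-\zeta}+H^{-1})\,i_\ell$. Moreover $B=\sup_\ell I_\ell/i_\ell$ is finite, because $P_\ell=O(\ell^{\eta_2})$ by Step 1. We fix $H$ so large that $B\leq B/2+C_H$. This proves \eqref{claim}. The same computation gives $\E\int_0^t\EE_{\ell_0}(s,Y_s)\,ds\leq Ci_{\ell_0}$.

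Finally, we apply It\^o's formula to $\phi_{\ell_0}*u$, which differs from $u$ by at most $C\ell_0$. By \eqref{pert} and \eqref{basic}, $|(\tilde\LL-\LL)\Pi_\ell u|\leq C\eps\ell^{-\zeta'}(P_\ell+\ell^\zeta)$ for $\ell\geq\ell_0$. Using \eqref{low}, \eqref{smooth} and the two bounds on $I_\ell$, we arrive at
\[|\E f(Y_t)-\E f(X_t)|\leq Ci_{\ell_0}+C\eps\sum_{\ell\geq\ell_0}\ell^{-\zeta'}\Big(\ell^{a_1}\wedge\frac t\ell+t\ell^\zeta\Big).\]
We have $i_{\ell_0}\leq C(\eps^{a_1/\zeta}+t\eps)$, and the sum is at most $C(t^{(a_1-\zeta)/(1+a_1)}+t\,\Gamma(\eps))$. This is the required bound.

\smallskip
\emph{Step 4: The case $\zeta=0$.} Now \eqref{amp} gives $|\tilde c_j-c_j|\leq C\eps c_j$, so $|(\tilde\LL-\LL)u|\leq C\eps\sum_\ell P_\ell$. By It\^o's formula for $u(s,Y_s)$, it suffices to prove the pointwise estimate
\begin{equation}\label{point}
\sum_\ell P_\ell\leq CA,\qquad\text{where }A(s,x)=(1+|x|)(t-s)^{-1/2}\geq1.
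\end{equation}
Put $n_\ell=\ell r_\ell/A>0$. The definition of $r_\ell$ and the bound $\ell^2r_\ell\leq C(1+|x|)$ give
\begin{equation}\label{nl}
\Big(\frac\ell{\ell'}\Big)^{\alpha-1}\leq\frac{n_{\ell'}}{n_\ell}\leq\frac\ell{\ell'}\quad(\ell'\leq\ell),\qquad\ell\,n_\ell\leq C,\qquad n_\ell^2\leq C(t-s)\,r_\ell.
\end{equation}
Let $a=a_3/4$, and let $B\geq1$ be the least constant such that
\[P_\ell\leq BA\min(n_\ell,n_\ell^{-a})\quad\text{for all }\ell,\ s<t\text{ and }x.\]
It is finite, because $P_\ell\leq CAn_\ell$, $P_\ell=O(\ell^{\eta_2})$ and $a\leq\eta_2$. By \eqref{nl}, $\sum_\ell P_\ell\leq CBA$, so it remains to bound $B$. Note also that $U_\ell/\ell=P_\ell/(An_\ell)\leq B\min(1,n_\ell^{-2a})$.

Consider a point $(s,x)$ at which $n=n_\ell(s,x)$ is large, so that $\ell\leq C/n\leq1$. We split the convolutions in \eqref{err} at $|y-x|=\ell n^{1/4}$. The outer region contributes at most $C_HBAn^{-1/4}$. In the inner region, $A(y)$ is comparable to $A(x)$. So is $r_\ell(y)$ to $r_\ell(x)$, by \eqref{young} with $\vartheta=1/2$ and the bound $r_\ell(x)\geq n/\ell$. Hence, in the inner region, \eqref{nl} gives
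\[P_{\ell'}\leq CBAn^{-a}(\ell'/\ell)^{a(\alpha-1)}\quad(\ell'\leq\ell),\qquad P_{\ell'}\leq CBAn^{-a}(\ell'/\ell)^{a}\quad(\ell'\geq\ell),\]
and $U_{\ell'}/\ell'\leq CBn^{-2a}(1\vee\frac{\ell'}\ell)^{2a}$. Since $a<a_2$ and $2a<a_3\wedge\frac14$, summation gives
\begin{equation}\label{err0}
\EE_\ell(s,x)\leq BAn^{-a}\big(CH^{-a(\alpha-1)}+C_Hn^{-a}\big).
\end{equation}

Follow the solution of $\dot x=b$ from $(s,x)$ during the time $H/r_\ell(s,x)$. If $n$ is large in terms of $H$, this time is at most $(t-s)/2$ by \eqref{nl}, and the displacement is at most $CH\ell/n\leq\ell$. By \eqref{comp}, the quantities $A$, $r_\ell$ and $n_\ell$ then remain comparable to their initial values, with constants independent of $H$. Along this curve, \eqref{key} is a linear differential inequality for $U_\ell$. Integrating it backwards from the end point and using \eqref{err0}, we get
\[P_\ell(s,x)\leq BAn^{-a}\big(Ce^{-H/C}+CH^{-a(\alpha-1)}+C_Hn^{-a}\big).\]
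Choose $H$, and then $n_0$, so that the bracket is at most $1/2$ for $n\geq n_0$. Where $n\leq n_0$ we use $P_\ell\leq CAn_\ell$. By minimality, $B\leq\max(1,B/2,Cn_0^{1+a})$. This bounds $B$ and proves \eqref{point}.
\end{proof}

\begin{Lem}\label{lem:global}
For every $\rho>0$ there are $A_0\geq1$ and $\eps_0\in(0,1/4]$ with the following property. If $\eps:[0,T]\to(0,\eps_0]$ solves $\eps'=A_0\,\eps\,\Gamma(\eps)$, then every $\eps$-perturbation $Y$ satisfies
\[W_1([Y_t],[X_t])\leq\rho\,\eps(t),\qquad t\leq T.\]
\end{Lem}

\begin{proof}
Choose $t=t_0>t_1>\dots>t_n=0$ with $\eps(t_i)=2^{-i}\eps(t)$ for $i<n$ and $\eps(0)\geq2^{-n}\eps(t)$. Then $t_i-t_{i+1}\leq1/(A_0\Gamma(\eps(t_i)))\leq1/A_0$. On $[t_{i+1},t_i]$, the process $Y$ is a perturbation of constant size $\eps(t_i)$, and its first moment is bounded by Lemma \ref{lem:mom}. By Proposition \ref{prop:stab} and Lemma \ref{lem:YW}(ii), the distances $d_i=W_1([Y_{t_i}],[X_{t_i}])$ satisfy
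\[d_i\leq e^{C(t_i-t_{i+1})}d_{i+1}+C2^{-i}\eps(t)\,(A_0^{-\iota}+\eps_0^\iota+A_0^{-1}).\]
Sum over $i$, then take $A_0$ large and $\eps_0$ small.
\end{proof}

Solving the equation for $\eps$, we see that
\begin{equation}\label{growth}
\eps(T)\leq C\eps(0)^\vartheta,\qquad\text{with $\vartheta=e^{-A_0T}$ in the critical case and $\vartheta=1$ otherwise.}
\end{equation}
In particular, every sufficiently small value of $\eps(0)$ is allowed.

\subsection{Strong solutions of the mean-field equation}

\begin{Thm}\label{thm:wp}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. For every integrable $\xi$, equation \eqref{mkv} has a strong solution, which is unique pathwise and in law. Two solutions with $\E|X_0|,\E|X_0'|\leq R_0$ satisfy
\[\sup_{t\leq T}W_1([X_t],[X_t'])\leq C\,W_1([X_0],[X'_0])^\vartheta.\]
Here $C$ and $\vartheta\in(0,1]$ depend only on $K$, $T$, $R_0$ and the exponents, and $\vartheta=1$ outside the critical case.
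\end{Thm}

\begin{proof}
\emph{Step 1: Comparison of approximate solutions.} Let $m,m'$ be continuous flows with first moments at most $R$. Let $X,X'$ solve the equations frozen at $m,m'$, from the initial laws $m_0,m_0'$. Suppose that $d>0$ bounds the three quantities
\[W_1(m_0,m_0'),\qquad\sup_tW_1(m_t,[X_t]),\qquad\sup_tW_1(m_t',[X_t']).\]
We claim that
\begin{equation}\label{compare}
\sup_{t\leq T}W_1(m_t,m_t')\leq Cd^\vartheta.
\end{equation}
We may assume that $d$ is small. Apply Lemma \ref{lem:global} to the triple frozen at $m$, with $\rho=1/(16K)$ and $\eps(0)=C_1d$, where $C_1>8K$. Suppose that $W_1(m_t,m'_t)$ reaches $\eps(t)/(8K)$, for the first time at $t^*$. By Lemma \ref{lem:freeze}, $X'$ is an $\eps$-perturbation on $[0,t^*]$. We compare it with the solution frozen at $m$ and started from $m_0'$, and we compare the latter with $X$ by Lemma \ref{lem:YW}(ii). This gives
\[\frac{\eps(t^*)}{8K}=W_1(m_{t^*},m'_{t^*})\leq Cd+\frac{\eps(t^*)}{16K},\]
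with $C$ independent of $C_1$. For $C_1$ large this is impossible. So \eqref{compare} follows from \eqref{growth}.

\smallskip
\emph{Step 2: Uniqueness.} Let $X$ be a solution and $\bar M(t)=\sup_{s\leq t}\E|X_s|$. Lemma \ref{lem:mom} gives
\[\bar M(t+\tau)\leq\bar M(t)+C\sqrt\tau\,(1+\bar M(t+\tau)).\]
Hence $\bar M(T)\leq R$ for some $R=R(K,T,R_0)$, and $W_1([X_t],[X_s])\leq C|t-s|^{1/2}$. The stated estimate is then \eqref{compare} for the flows of two solutions. In particular, solutions with the same initial law solve the same frozen equation. Lemma \ref{lem:YW}(i) gives both kinds of uniqueness.

\smallskip
\emph{Step 3: Existence.} Define $X^n$, on successive intervals of length $1/n$, as the solution started from $\xi$ of the equation frozen at $m^n_t=[X^n_{(t-1/n)^+}]$. The bounds of Step 2 hold uniformly in $n$, so $W_1(m^n_t,[X^n_t])\leq Cn^{-1/2}$. By \eqref{compare}, the flows $m^n$ converge uniformly to a continuous flow $m$. By Lemma \ref{lem:YW}(iii), $X^n_t\to X_t$ in probability, where $X$ is the strong solution frozen at $m$. Therefore $[X_t]=m_t$, and $X$ solves \eqref{mkv}.
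\end{proof}

\subsection{Optimality of the two thresholds}

\begin{Thm}\label{thm:sharp}
Let the exponents be as in Assumption \ref{A1}, and suppose that one of the inequalities \eqref{threshold} fails. Then there are bounded coefficients satisfying Assumption \ref{A1}, with $b=0$, such that \eqref{mkv} with $\xi=0$ has two strong solutions with different laws on some interval $[0,T_0]$. The coefficients can be taken time-homogeneous if the first inequality fails or if $\zeta=2\gamma-1$.
\end{Thm}

\begin{proof}
Let $i\in\{1,2\}$ be the first index with $\kappa:=\kappa_i>\zeta/\eta_i$. If $\zeta=0$, we increase $\gamma$ and $\eta$ slightly where needed, which only strengthens (iii). This can be done so that $\zeta>0$, the strict inequality persists, and the relation $\zeta=2\gamma-1$ is kept if it held. So assume $\zeta>0$.

\smallskip
\emph{Step 1: The coefficients.} If $\zeta=2\gamma-1$, let $\sigma_0(x)=(1\wedge|x|)^\gamma$ and $h_0=0$. Otherwise, let $\sigma_0=0$ and $h_0(x)=\sign(x)(1\wedge|x|)^\eta$. Put $\lambda=(1\wedge M_1(\mu))^{1/\kappa}$ and $\omega_t=(1\wedge t)\sin(e^{1/t})$, with $\omega_0=0$. We take
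\[(\sigma,h)=\begin{cases}
(\sigma_0+\lambda,\ h_0)&\text{if }i=1,\\
(\sigma_0,\ \lambda)&\text{if }i=2\text{ and }h_0=0,\\
\big(0,\ \omega_t^+(h_0^++\lambda)-\omega_t^-(h_0^-+\lambda)\big)&\text{if }i=2\text{ and }\sigma_0=0.
\end{cases}\]
Assumption \ref{A1} holds, since $|\lambda(\mu)-\lambda(\mu')|\leq\kappa^{-1}(\lambda(\mu)\vee\lambda(\mu'))^{1-\kappa}W_1(\mu,\mu')$. The process $X\equiv0$ is a solution.

For a continuous function $m\geq0$, let $X^m$ be the strong solution from $0$ in which $M_1(\mu)$ is replaced by $m_t$. The coefficients are bounded, so $\E|X^m_t-X^m_s|\leq C_1|t-s|^{1/2}$ with $C_1\geq1$ independent of $m$. Fix $p$ with $p>3+p\zeta/(\kappa\eta_i)$. For $T_0$ small, the set
\[\mathcal C=\{m\in C([0,T_0]):\ m_0=0,\ m_t\geq t^p,\ |m_t-m_s|\leq C_1|t-s|^{1/2}\}\]
is non-empty, convex and compact. The map $m\mapsto(\E|X^m_t|)_t$ is continuous on $\mathcal C$, by Lemma \ref{lem:YW}(iii), the uniform integrability given by Lemma \ref{lem:mom}, and equicontinuity. By Schauder's theorem, a second solution exists once we show that $\E|X^m_t|\geq t^p$ for all $m\in\mathcal C$ and $t\leq T_0$.

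\smallskip
\emph{Step 2: The lower bound.} Fix $t$, and define $r$ by $r^{\eta_i}=(t/2)^{p/\kappa}$. Then $\lambda\geq r^{\eta_i}$ on $[t/2,t]$. Let $\varphi$ be the even function with $\varphi(0)=0$ and $\varphi''(x)=r^\zeta(r+|x|)^{-1-\zeta}$. It is convex, and $0\leq\varphi(x)\leq|x|/\zeta$. Keeping only the jumps smaller than $r+|x|$, we find
\[\Lambda_j\varphi(x)\geq c\,r^\zeta(r+|x|)^{-q_j\eta_j},\qquad\text{so that}\qquad\LL\varphi\geq c\,r^\zeta\sum_j\Big(\frac{g_j}{(r+|x|)^{\eta_j}}\Big)^{q_j}.\]
For $T_0$ small, we also have $\PP(|X^m_s|\leq1/2)\geq1/2$ for all $s\leq T_0$.

In the first two cases, the last sum is bounded below on $[t/2,t]\times[-1,1]$. This is due to $\lambda$ when $|x|\leq r$, and to $\sigma_0$ or $h_0$ when $|x|\geq r$. It\^o's formula gives $\E\varphi(X^m_t)\geq c\,r^\zeta t$.

In the third case, take a $C/r$-Lipschitz function $\chi$ with $\1_{[0,1/2]}\leq\chi\leq\1_{[-r,1]}$, and put $p_\pm(s)=\E\chi(\pm X^m_s)$. Then $p_++p_-\geq1/2$ and, on $[t/2,t]$,
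\[\E\,\LL\varphi(s,X^m_s)\geq c\,r^\zeta\big[(\omega_s^+)^\alpha p_+(s)+(\omega_s^-)^\alpha p_-(s)\big].\]
A full oscillation of $\sin(e^{1/s})$ inside $[t/2,t]$ lasts at most $Ce^{-1/t}$. During it, $p_\pm$ vary by at most $Ce^{-1/(2t)}/r\leq1/8$, so one of them stays above $1/8$. The averages of both $(\omega^\pm)^\alpha$ over the oscillation are at least $ct^\alpha$. Hence $\E\varphi(X^m_t)\geq c\,r^\zeta t^{1+\alpha}$.

In all cases $\E|X^m_t|\geq c\,t^{3+p\zeta/(\kappa\eta_i)}$, which is at least $t^p$ if $T_0$ is small.
\end{proof}

\subsection{Approximation by a system of interacting particles}
Let $(\xi^i,W^i,Z^i)_{i\leq N}$ be independent copies of $(\xi,W,Z)$. Consider the system
\begin{equation}\label{particles}
X^{i,N}_t=\xi^i+\int_0^tb(s,X^{i,N}_s,\mu^N_s)\,ds+\int_0^t\sigma(s,X^{i,N}_s,\mu^N_s)\,dW^i_s+\int_0^th(s,X^{i,N}_{s-},\mu^N_{s-})\,dZ^i_s,
\end{equation}
where $\mu^N_t=N^{-1}\sum_i\delta_{X^{i,N}_t}$. Its coefficients are continuous with linear growth, so weak solutions exist by the usual tightness argument, as in \cite{FL}. It is understood that $(W^i,Z^i)_{i\leq N}$ is a L\'evy process in the underlying filtration. We neither prove nor use uniqueness for \eqref{particles}. Let $\mu_t=[X_t]$ be the flow given by Theorem \ref{thm:wp}.

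\begin{Thm}\label{thm:poc}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and that $\E|\xi|^\beta<\infty$ for some $\beta\in(1,\alpha)$. If $h\equiv0$, any $\beta\in(1,2]$ is allowed. Outside the critical case, for every $\delta>0$ there is $C$ such that, for all $N$ and every weak solution of \eqref{particles},
\[\E\Big[1\wedge\sup_{t\leq T}W_1(\mu^N_t,\mu_t)\Big]\leq CN^{-(1-1/\beta)+\delta}.\]
In the critical case, the left-hand side is at most $CN^{-c}$ for some $c>0$.
\end{Thm}

\begin{Rem}
If $\xi$ has all moments, the exponent can be taken arbitrarily close to $1-1/\alpha$, and to $1/2$ when $h\equiv0$. These values cannot be improved. For constant coefficients, they are the exact orders of the error of the empirical mean.
\end{Rem}

\begin{proof}
Put $\theta=1-1/\beta$. We may assume that $\delta<\theta/6$ and that $N$ is large. Let $J=2(2\lceil1/\delta\rceil+1)^2$. Apply Lemma \ref{lem:global} to the triple frozen at $(\mu_t)$, with $\rho=1/(384KJ)$. Let $\eps$ be a function as in that lemma and put $\bar\eps=\eps/(8K)$, so that $6J\rho\eps=\bar\eps/8$. Define
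\[S=\inf\{t:\ W_1(\mu^N_t,\mu_t)\geq\bar\eps(t)\}.\]
Let $Y^i$ coincide with $X^{i,N}$ on $[0,S]$ and solve the frozen equation afterwards. By Lemma \ref{lem:freeze}, each $Y^i$ is an $\eps$-perturbation. We denote their empirical measure by $\hat\mu_t$.

\smallskip
\emph{Step 1: A product inequality.} We claim that, for every bounded Lipschitz function $F\geq0$,
\begin{equation}\label{product}
\E\prod_{i=1}^NF(Y^i_t)\leq\big(\mu_t(F)+\mathrm{Lip}(F)\,\rho\,\eps(t)\big)^N.
\end{equation}
We prove this for arbitrary predictable controls. By Lemma \ref{lem:YW}(iii), we may assume that they take values in a finite set, and are constant and $\F_{t_l}$-measurable on each interval $(t_l,t_{l+1}]$ of a grid $0=t_0<\dots<t_n=t$. Let $T_l^k$ be the transition kernel over this interval for the constant control $k$. Set $F_n=F$ and $F_l=\max_kT^k_lF_{l+1}$. Given $\F_{t_l}$, the variables $Y^i_{t_{l+1}}$ are independent, since they are strong solutions driven by independent noises. Therefore
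\[\E\Big[\prod_iF_{l+1}(Y^i_{t_{l+1}})\,\Big|\,\F_{t_l}\Big]\leq\prod_iF_l(Y^i_{t_l}),\]
and the left-hand side of \eqref{product} is at most $\mu_0(F_0)^N$. Now $\mu_0(F_0)=\E F(Y_t)$, where $Y$ is the $\eps$-perturbation which selects a maximizing $k$ at each grid point. Lemma \ref{lem:global} gives \eqref{product}.

Let $f$ be $2$-Lipschitz, with $|f|\leq a$ and $\mu_t(f\neq0)\leq\pi$. For $0<v\leq1/a$, the function $F=e^{vf}$ is $6v$-Lipschitz, and $\mu_t(F)\leq1+v\mu_t(f)+v^2a^2\pi$. Given $H>0$, take $v=a^{-1}(1\wedge\sqrt{H/(N\pi)})$. By \eqref{product} and Markov's inequality, with probability at least $1-e^{-H}$,
\begin{equation}\label{bern}
\hat\mu_t(f)-\mu_t(f)\leq6\rho\,\eps(t)+2a\big(\sqrt{\pi H/N}+H/N\big).
\end{equation}

\smallskip
\emph{Step 2: The distance at a fixed time.} The bias $6\rho\eps$ is paid each time \eqref{bern} is used. We therefore split a Lipschitz function into a number of pieces which is bounded in $N$. Let $Q=\lceil N^\delta\rceil$, and let $M\leq\lceil1/\delta\rceil$ be the least integer with $Q^M\geq N^{1/\beta}$. Consider the intervals $I=\pm[0,1]$, of index $m=0$, and $I=\pm[Q^{m-1},Q^m]$, of index $1\leq m\leq M$. On each $I$, let $E_j$ be the operator of averaging over $Q^j$ equal cells, and let $E_{-1}=0$. For a $1$-Lipschitz function $f$ with $f(0)=0$, put
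\[f_{I,j}(x)=\int_0^x\1_I\,(E_j-E_{j-1})f'\,dy,\qquad0\leq j\leq2\lceil1/\delta\rceil.\]
There are at most $J$ pieces. The finest cells have length at most $1/N$, so
\[\Big|f(x)-\sum_{I,j}f_{I,j}(x)\Big|\leq\frac1N+(|x|-N^{1/\beta})^+.\]

The piece $f_{I,j}$ is $2$-Lipschitz and bounded by $a=Q^{m+1-j}$. For $m\geq1$ it vanishes on $\{|x|\leq Q^{m-1}\}$. So for all $m$ we may take $\pi=CQ^{-(m-1)\beta}$, by Lemma \ref{lem:mom}. The piece depends linearly on $E_jf'\in[-1,1]^{Q^j}$. Hence the supremum over $f$ of $(\hat\mu_t-\mu_t)(f_{I,j})$ is attained at one of $2^{Q^j}$ vertices. We apply \eqref{bern} to each vertex with $H=Q^{j+1}$. Since $Q^m\leq QN^{1/\beta}$ and $\beta\leq2$,
\[a\big(\sqrt{\pi H/N}+H/N\big)\leq CQ^{5/2}Q^{m(1-\beta/2)}N^{-1/2}+Q^{m+2}/N\leq CQ^3N^{-\theta}.\]
Thus, outside an event of probability at most $Je^{-Q/2}$,
\begin{equation}\label{fixed}
W_1(\hat\mu_t,\mu_t)\leq\frac{\bar\eps(t)}8+C_2Q^3N^{-\theta}+\mathcal T,\qquad\mathcal T=\frac1N\sum_i\Big(\sup_{s\leq T}|Y^i_s|-N^{1/\beta}\Big)^+,
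\end{equation}
with $C_2\geq1$. By Lemma \ref{lem:mom}, $\E\mathcal T\leq CN^{-\theta}$.

\smallskip
\emph{Step 3: Uniformity in time.} Assume that $\bar\eps(0)\geq8C_2Q^3N^{-\theta}$. On $\{S\leq T\}$, let $S'$ be the first point of the grid $\{lT/N^2\}$ with $S'\geq S$, and put $d=W_1(\hat\mu_S,\mu_S)$. By right-continuity, $d\geq\bar\eps(S)\geq N^{-1/2}$. Since $M_1(\hat\mu_S)\leq C+d$, Lemma \ref{lem:mom} gives
\[\E\big[W_1(\hat\mu_{S'},\hat\mu_S)+W_1(\mu_{S'},\mu_S)\,\big|\,\F_S\big]\leq C(1+d)/N\leq d/8.\]
Moreover $\bar\eps(S')\leq\frac32\bar\eps(S)$. So, with conditional probability at least $1/2$, we have $W_1(\hat\mu_{S'},\mu_{S'})\geq3d/4\geq\bar\eps(S')/2$. If \eqref{fixed} holds at all grid points, this forces $\mathcal T\geq\bar\eps(0)/4$. Hence
\[\PP(S\leq T)\leq2J(N^2+1)e^{-Q/2}+8\,\E\mathcal T/\bar\eps(0)\leq CN^{-\theta}/\bar\eps(0).\]
By \eqref{growth}, there is thus $x_0>0$, independent of $N$, such that
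\[\PP\Big(\sup_{t\leq T}W_1(\mu^N_t,\mu_t)>Cx^\vartheta\Big)\leq\frac{CN^{-\theta}}x\qquad\text{for }CN^{3\delta-\theta}\leq x\leq x_0.\]
If $\vartheta=1$, integration in $x$ gives the bound $CN^{3\delta-\theta}$, which suffices because $\delta$ is arbitrary. In the critical case we take $x=N^{-\theta/2}$.
\end{proof}

\section{Positive solutions and examples}\label{sec:ex}

In models of default intensities, the state of the whole system may affect the volatility and the jump activity of each firm, and not only its drift. The first example allows for this.

\begin{Eg}
Consider the mean-field $\alpha$-CIR equation
\[dX_t=\big(a([X_t])-k([X_t])X_t\big)dt+\sigma_1(X_t,[X_t])\sqrt{X_t^+}\,dW_t+\sigma_2(X_{t-},[X_t])\,(X_{t-}^+)^{1/\alpha}\,dZ_t.\]
Let $a,k\geq0$ be $W_1$-Lipschitz, with $k$ bounded. Let $\sigma_1,\sigma_2$ take values in a compact subset of $(0,\infty)$, be $W_1$-Lipschitz uniformly in $x$, and satisfy $|\partial_x\sigma_i|\leq K/(1+|x|)$ and $\partial_x\sigma_2\geq0$. Our assumptions hold with $\gamma=1/2$, $\eta=1/\alpha$ and $\zeta=\kappa_\sigma=\kappa_h=0$. This case is not critical. The equation is therefore strongly well-posed, and its marginals are locally Lipschitz functions of the initial law. If $\E|\xi|^\alpha<\infty$, propagation of chaos holds at the rate $N^{-(1-1/\alpha)+\delta}$. No Feller condition is needed.

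If $\xi\geq0$, the solution stays non-negative. Indeed, it has no negative jumps, and on $(-\infty,0)$ the noise vanishes and the drift is non-negative.
\end{Eg}

\begin{Eg}
Let $\gamma\in(1/2,1)$, $p\geq1$, $X_0=0$ and $m_t=1\wedge\E|X_t|$. Theorem \ref{thm:wp} and the proof of Theorem \ref{thm:sharp}, with $\kappa=1/p$, determine exactly when the following equations have only the zero solution on every time interval:
\begin{align*}
dX_t&=\big((1\wedge|X_t|)^\gamma+m_t^p\big)\,dW_t&&\text{if and only if}\quad p\geq\frac\gamma{2\gamma-1},\\
dX_t&=(1\wedge|X_t|)^\gamma\,dW_t+m_t^p\,dZ_t&&\text{if and only if}\quad p\geq\frac{\alpha+2\gamma-2}{\alpha(2\gamma-1)}.
\end{align*}
The first equation with $p=1$ is a bounded version of the example in \cite{BNP}. In the second, the jump coefficient is constant in space and Lipschitz in the law. The roughness of the diffusion coefficient is enough to destroy uniqueness for small $p$.
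\end{Eg}

\section{Appendix}\label{sec:app}

\subsection{Moment estimates}

\begin{Lem}\label{lem:mom}
Let $dY_t=b_t\,dt+\sigma_t\,dW_t+h_t\,dZ_t$, where the coefficients are predictable and bounded in absolute value by $K(R+|Y_{t-}|)$, for some $R\geq1$. Let $p\in[1,\alpha)$, or $p\in[1,2]$ if $h\equiv0$. For every stopping time $S\leq T$ and every $\tau\leq T$,
\[\E\Big[\sup_{S\leq t\leq(S+\tau)\wedge T}|Y_t-Y_S|^p\,\Big|\,\F_S\Big]\leq C\tau^{p/2}(R+|Y_S|)^p,\]
where $C$ depends only on $K$, $T$, $p$ and $\alpha$.
\end{Lem}

\begin{proof}
Stop $Y$ when $|Y-Y_S|$ exceeds $n$, and call $\Phi$ the resulting left-hand side, which is finite. For the Brownian integral and the jumps $z\leq1$ we use the Burkholder-Davis-Gundy inequality with the predictable bracket, which is valid for $p\leq2$. The $p$-th moment of the supremum of the remaining jump martingale is at most $C\,\E[\int\!\int_1^\infty|h_tz|^p\nu(dz)\,dt\,|\,\F_S]$. This gives
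\[\Phi\leq C(\tau^{p/2}+\tau)\big((R+|Y_S|)^p+\Phi\big).\]
For small $\tau$ we absorb $\Phi$ and let $n\to\infty$. The general case follows by iteration.
\end{proof}

\subsection{The Yamada-Watanabe estimates}
The following lemma is the argument of \cite{YW,LM,FL}, written for random coefficients.

\begin{Lem}\label{lem:YW}
Consider admissible triples with a common constant $K$, and integrable $\F_0$-measurable initial values.
\begin{itemize}
\item[(i)] The SDE associated with such a triple has a pathwise unique solution. If the triple is deterministic, the solution is strong and unique in law.
\item[(ii)] If $X$ and $X'$ are the solutions for $(b,\sigma,h)$ and $(b',\sigma,h)$, then
\[\E|X_t-X'_t|\leq e^{Kt}\Big(\E|X_0-X_0'|+\E\int_0^t|b-b'|(s,X'_s)\,ds\Big).\]
\item[(iii)] Suppose that $\sup_{|x|\leq R}(|b^n-b|+|\sigma^n-\sigma|+|h^n-h|)\to0$ in $dt\otimes\PP$-measure for every $R$, and that $X^n_0=X_0$. Then $X^n_t\to X_t$ in probability for every $t$.
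\end{itemize}
\end{Lem}

\begin{proof}
For $\theta\in(0,1)$, choose an even convex function $\varphi\in C^2(\R)$ with
\[|y|-\theta\leq\varphi(y)\leq|y|,\qquad|\varphi'|\leq1,\qquad\varphi''(y)\leq\theta|y|^{-1}\1_{\{|y|\leq\theta\}}.\]
Let $X,X'$ be solutions for two triples. Put $y=X_{s-}-X'_{s-}$ and $x=h(s,X_{s-})-h(s,X'_{s-})$. Then $xy\geq0$, and $x=0$ if $y=0$. The quantity $\varphi(y+xz)-\varphi(y)-xz\varphi'(y)$ therefore vanishes unless $0<|y|\leq\theta$. In that case $|x|\leq K|y|^{1-1/\alpha}$, and its $\nu$-integral is at most
\[\int_0^\infty\min\Big(\frac{\theta x^2z^2}{|y|},|x|z\Big)\nu(dz)=C\theta^{\alpha-1}|x|^\alpha|y|^{1-\alpha}\leq C\theta^{\alpha-1}.\]
Similarly, $\varphi''(y)\,|\sigma(s,X_{s-})-\sigma(s,X'_{s-})|^2\leq K^2\theta$.

Let $e^b,e^\sigma,e^h$ be the absolute differences of the two triples at $(s,X'_{s-})$. Let $\tau_R$ be the first time at which $|X|\vee|X'|>R$. Up to $\tau_R$, replacing $h(s,X'_{s-})$ by $h'(s,X'_{s-})$ changes the jump integrand above by at most $C_{\theta,R}\,e^h(z\wedge z^2)$. The corresponding change in the Brownian term is at most $C_{\theta,R}\,e^\sigma$. It\^o's formula and Gronwall's lemma give
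\[\E|X_{t\wedge\tau_R}-X'_{t\wedge\tau_R}|\leq e^{Kt}\Big(\E|X_0-X'_0|+C\theta^{\alpha-1}+\E\int_0^{t\wedge\tau_R}\big(e^b+C_{\theta,R}(e^\sigma+e^h)\big)ds\Big).\]
By Lemma \ref{lem:mom}, $\PP(\tau_R\leq T)\leq C/R$. Letting $\theta\to0$ and then $R\to\infty$, we obtain (ii) and pathwise uniqueness. For (iii), we first let $n\to\infty$.

For existence, mollify the coefficients in space. The resulting triples are Lipschitz and admissible with a common constant, so they have solutions $X^n$. By the last estimate, $(X^n)$ is Cauchy in $dt\otimes\PP$-measure. By Lemma \ref{lem:mom}, $\sup_t|X^n_t|$ is bounded in probability. The three integrals in the equation therefore converge uniformly in probability, and the limit of $X^n$ is a solution. For a deterministic triple each $X^n$ is a strong solution whose law is determined by $[X_0]$, and the same holds for the limit.
\end{proof}

\begin{thebibliography}{99}
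\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{BH} J. Bao and X. Huang. Approximations of McKean-Vlasov stochastic differential equations with irregular coefficients. \emph{J. Theoret. Probab.} 35 (2022), 1187--1215.
\bibitem{BNP} M. Bergerhausen, P. Nikolaev and D. J. Pr\"omel. Non-uniqueness for McKean-Vlasov SDEs with H\"older diffusion coefficients. arXiv:2610.15017, 2026.
\bibitem{Cav} T. Cavallazzi. Well-posedness and propagation of chaos for L\'evy-driven McKean-Vlasov SDEs under Lipschitz assumptions. arXiv:2301.08594.
\bibitem{CF} P.-E. Chaudru de Raynal and N. Frikha. Well-posedness for some non-linear diffusion processes and related PDE on the Wasserstein space. arXiv:1811.06904.
\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao. Supercritical SDEs driven by multiplicative stable-like L\'evy processes. \emph{Trans. Amer. Math. Soc.} 374 (2021).
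\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015), 707--738.
\bibitem{FKM} N. Frikha, V. Konakov and S. Menozzi. Well-posedness of some non-linear stable driven SDEs. \emph{Discrete Contin. Dyn. Syst.} 41 (2021).
\bibitem{FL} N. Frikha and L. Li. Well-posedness and approximation of some one-dimensional L\'evy-driven non-linear SDEs. \emph{Stochastic Process. Appl.} 132 (2021), 76--107.
\bibitem{FuLi} Z. Fu and Z. Li. Stochastic equations of non-negative processes with jumps. \emph{Stochastic Process. Appl.} 120 (2010), 306--330.
\bibitem{HW} X. Huang and X. Wang. Path dependent McKean-Vlasov SDEs with H\"older continuous diffusion. \emph{Discrete Contin. Dyn. Syst. Ser. S} 16 (2023), 982--998.
\bibitem{JMS} Y. Jiao, C. Ma and S. Scotti. Alpha-CIR model with branching processes in sovereign interest rate modeling. \emph{Finance Stoch.} 21 (2017), 789--813.
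\bibitem{JMW} B. Jourdain, S. M\'el\'eard and W. A. Woyczynski. Nonlinear SDEs driven by L\'evy processes and related PDEs. \emph{ALEA} 4 (2008), 1--29.
\bibitem{KP} N. V. Krylov and E. Priola. Elliptic and parabolic second-order PDEs with growing coefficients. \emph{Comm. Partial Differential Equations} 35 (2010), 1--22.
\bibitem{LM} Z. Li and L. Mytnik. Strong solutions for stochastic differential equations with jumps. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 1055--1067.
\bibitem{Peng} S. Peng. \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer, 2019.
\bibitem{Sz} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991.
\bibitem{YW} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.
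\end{thebibliography}

\end{document}
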